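\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks

\def\eps{\varepsilon}
\def\qed{\hfill\rule{.2cm}{.2cm}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\o{\omega}
\def\O{\Omega}
\def\la{\lambda}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\head}[1]{\vskip.4cm\noindent{\bf #1}:}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the quenched invariance principle\\ on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the random walk on almost every infinite cluster of supercritical
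percolation in $\Z^d$, $d\geq 2$, scales to a non-degenerate Brownian motion. It uses no heat
kernel bound and no isoperimetric, Poincar\'e or Sobolev inequality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $d\geq 2$ and let $\EE_d$ be the set of nearest neighbor edges of $\Z^d$. A configuration is
an element $\o$ of $\O=\{0,1\}^{\EE_d}$, and the edge between $x$ and $y$ is {\it open} if
$\o(x,y)=1$. We write $n^\o(x)$ for the number of open edges at $x$, and $\CC_x(\o)$ for the
{\it cluster} of $x$, the set of points joined to $x$ by an open path.

Under the probability measure $Q$, edges are open independently with probability $p$. We fix $p$
larger than the critical value $p_c$. The event $\O_0=\{\#\CC_0(\o)=\infty\}$ then has positive
probability, and we set $Q_0=Q(\,\cdot\,\vert\,\O_0)$. Almost surely there is exactly one infinite
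cluster, $\CC(\o)$, see \cite{kn:G}.

For $\o\in\O_0$, let $P_0^\o$ be the law of the continuous time Markov chain $(X(t),t\geq0)$ that
starts at the origin and has generator
\[
\LL^\o f(x)=\frac1{n^\o(x)}\sum_{y\sim x}\o(x,y)\,(f(y)-f(x))\,.
\]
This walk jumps at rate $1$, each time across a uniformly chosen open edge. Its diffusive
rescaling is $X^\eps(t)=\eps X(t/\eps^2)$.

The {\it annealed} invariance principle, in which one also averages over $\o$, goes back to
A.~De Masi, P.~Ferrari, S.~Goldstein and W.D.~Wick \cite{kn:DFGW}. The {\it quenched} statement,
in which $\o$ is frozen, was obtained for $d\geq4$ by V.~Sidoravicius and A-S.~Sznitman
\cite{kn:SS}. It was extended to all $d\geq 2$ by P.~Mathieu and A.~Piatnitski \cite{kn:MP} and,
independently, by N.~Berger and M.~Biskup \cite{kn:BB}. We give a new proof of it, in the form
stated in \cite{kn:MP}:

\begin{theo}\label{theo}
There is a constant $\sigma^2>0$, depending only on $d$ and $p$, such that for $Q_0$ almost every
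$\o$ the law of $X^\eps$ under $P_0^\o$ converges on the Skorohod space $D(\R_+,\R^d)$, as
$\eps\to0$, to the law of a Brownian motion with covariance matrix $\sigma^2 Id$.
\end{theo}

The earlier proofs that cover every dimension follow S.M.~Kozlov \cite{kn:Ko}: they add to the
walk a {\it corrector} that makes it a martingale, and then show that the corrector grows
sub-linearly. The second step relies on the large scale geometry of the cluster. In \cite{kn:MP} it
uses the Gaussian bound of M.~Barlow \cite{kn:Ba}, Poincar\'e inequalities and two scale
convergence. In \cite{kn:BB} it uses estimates on the graph distance and, for $d\geq3$, Barlow's
bound. M.~Biskup and T.~Prescott \cite{kn:BP} need less information on the heat kernel, and
J-D.~Deuschel, T.A.~Nguyen and M.~Slowik \cite{kn:DNS} replace it with isoperimetric inequalities
and a Moser iteration.

We do not construct that corrector. On the time scale $4^j$ we use instead the solution $u_j$ of
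the resolvent equation with parameter $4^{-j}$, as in the annealed theory of C.~Kipnis and
S.R.S.~Varadhan \cite{kn:KV}, and we make only annealed $L^2$ estimates. The point is that the
squared errors can be made {\it summable in $j$}, so that the errors vanish almost surely.
Summability comes from the bound $\sum_j4^{-j}\Vert u_j\Vert^2\leq1$ and from one integration by
parts. The price is that the martingale now changes with the scale, so the ergodic theorem does
not apply directly to its bracket. A telescoping identity splits the bracket into a part to which
it does apply, a forward martingale and a backward martingale.

The argument rests on Doob's inequality, Birkhoff's ergodic theorem and the martingale central
limit theorem. Convergence to Brownian motion requires no fact about percolation other than the
uniqueness of the infinite cluster. A textbook estimate on disjoint crossings is used at the very
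end, only to check that $\sigma^2\neq0$.

{\it Note on the tools:} the decomposition into forward and backward martingales is due to
T.~Lyons and W.~Zheng \cite{kn:LZ}. Resolvents along dyadic scales were used by M.~Maxwell and
M.~Woodroofe \cite{kn:MW}. Inequality (\ref{eq:cacc}) below is a two-component form of a
Caccioppoli inequality in probability of A.~Gloria and F.~Otto \cite{kn:GO}. The work closest in
spirit is that of C.~Cuny and M.~Peligrad \cite{kn:CP}, who also sum spectral estimates over dyadic
scales. They prove a quenched central limit theorem for general reversible chains, but have to
strengthen the condition of \cite{kn:KV} by an iterated logarithm. We avoid this loss by means of
(\ref{eq:cacc}), which exploits the boundedness of the steps, and of the identity
(\ref{eq:tele}). We have not found this combination in the literature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
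\section{Proof of the theorem}

Euclidean norms are denoted by $\vert\cdot\vert$, and $\BB=\{\pm e_1,\dots,\pm e_d\}$ is the set
of unit vectors of $\Z^d$. The translate of $\o$ by $x$ is given by $x.\o(y,z)=\o(x+y,x+z)$. For
$e\in\BB$ we abbreviate $\o(0,e)$ to $\o(e)$.

\subsection{Maximal inequalities}\label{ssec:max}

\noindent{\bf Random fields}: a {\it field} is a bounded measurable real function of the pairs
$(\o,e)\in\O_0\times\BB$ such that $\o(e)=1$. We give these pairs the probability measure $M$
defined by
\[
\int F\,dM=\frac1Z\,Q\Big[\1_{\O_0}\sum_{e\in\BB}\o(e)F(\o,e)\Big]\,,\qquad
Z=Q[\1_{\O_0}\,n^\o(0)]\,,
\]
and write $\Vert\cdot\Vert$ for the norm of $L^2(M)$. The first marginal of $M$ is called $\pi$.
It has the same null sets as $Q_0$. The letters $u,v$ stand for bounded measurable functions on
$\O_0$, which we regard as fields that do not depend on $e$. Set
\[
F^*(\o,e)=F(e.\o,-e)\,,\qquad
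\ov F(\o)=\frac1{n^\o(0)}\sum_{e\in\BB}\o(e)F(\o,e)\,,\qquad
\nabla u=u^*-u\,.
\]
The two ends of an open edge lie in the same cluster and $Q$ is translation invariant. Hence
\[
\int F^*\,dM=\int F\,dM=\int\ov F\,d\pi\,.
\]
Call a field $D$ {\it odd} if $D^*=-D$. Gradients are odd. For odd $D$ we have $(uD)^*=-u^*D$,
which gives the product rule
\begin{equation}\label{eq:prod}
D\,\nabla u=-\,uD-(uD)^*\,,
\end{equation}
and, upon integration,
\begin{equation}\label{eq:ibp}
\int D\,\nabla u\,dM=-2\int u\,\ov D\,d\pi\,.
\end{equation}

\head{The environment seen from the walker} let $\PP$, with expectation $\E$, be the joint law of
$(\o,X)$ when $\o$ has law $\pi$ and $X$ has law $P_0^\o$. Put $\o_t=X(t).\o$. The jump times form
a Poisson process, independent of $\o$ and of the successive positions. The joint law of $\o$ and
of the first positions $x_0=0,x_1,\dots,x_m$, $m\geq1$, is
\[
\frac{\1_{\O_0}}{Z}\,
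\frac{\o(x_0,x_1)\cdots\o(x_{m-1},x_m)}{n^\o(x_1)\cdots n^\o(x_{m-1})}\,dQ(\o)\,.
\]
This expression is unchanged if we reverse the path and move the origin to $x_m$. Therefore the
Markov process $(\o_t)$ is stationary, and $\PP$ is {\it reversible}: on any interval $[0,T]$, the
walk run backwards, with environment and positions viewed from $X(T)$, again has law $\PP$.

The process $(\o_t)$ is also ergodic, as is well known \cite{kn:DFGW}. Indeed, if $u$ is
invariant, then $\nabla u=0$ almost everywhere. So $x\mapsto u(x.\o)$ is almost surely constant on
the connected set $\CC(\o)$. Its value is a translation invariant function of $\o$, hence is
deterministic.

For a field $F$, define
\[
A_t(F)=\sum_{0<s\leq t}F\big(\o_{s-},X(s)-X(s-)\big)\,,\qquad
N_t(F)=A_t(F)-\int_0^t\ov F(\o_s)\,ds\,,
\]
where the sum is over jump times. For each $\o\in\O_0$, the compensated sum $N(F)$ is a square
integrable martingale under $P_0^\o$, with square bracket $A_t(F^2)$. In particular
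$\E[N_t(F)^2]=t\Vert F\Vert^2$. Note also that $A_t(\nabla u)=u(\o_t)-u(\o_0)$.

\begin{lm}\label{lm:max}
For every field $F$, every $u$ and every $T>0$,
\begin{align}
\Big\Vert\sup_{t\leq T}\Big\vert A_t(F+F^*)-2\int_0^t\ov F(\o_s)\,ds\Big\vert\,
\Big\Vert_{L^2(\PP)}&\leq6\sqrt T\,\Vert F\Vert\,,\label{eq:even}\\
\Big\Vert\sup_{t\leq T}\vert u(\o_t)-u(\o_0)\vert\,\Big\Vert_{L^2(\PP)}
&\leq3\sqrt T\,\Vert\nabla u\Vert\,.\label{eq:odd}
\end{align}
\end{lm}

\noindent{\it Proof}: by Doob's inequality, $\sup_{t\leq T}\vert N_t(F)\vert$ has norm at most
$2\sqrt T\Vert F\Vert$. Let
\[
\tilde N_t=A_t(F^*)-\int_0^t\ov F(\o_s)\,ds\,.
\]
Reversing a jump replaces $F$ by $F^*$. So reversibility shows that
$(\tilde N_T-\tilde N_{(T-t)-})_{t\leq T}$ has the law of $(N_t(F))_{t\leq T}$, where
$\tilde N_{0-}=0$. It follows that $\sup_{t\leq T}\vert\tilde N_t\vert$ has norm at most
$4\sqrt T\Vert F\Vert$. The process in (\ref{eq:even}) is $N(F)+\tilde N$. When $F=\nabla u$, the
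process in (\ref{eq:odd}) is $\frac12(N(F)-\tilde N)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Construction of the correctors}\label{ssec:constr}

\noindent{\bf Definition of the correctors}: fix $b\in\R^d$ with $\vert b\vert\leq1$, and consider
the odd field $\xi(\o,e)=b\cdot e$. For $j\geq0$ let $\la_j=4^{-j}$, and define $u_j$ and the odd
field $D_j$ by
\begin{equation}\label{eq:res}
D_j=\xi+\nabla u_j\,,\qquad \ov{D_j}=\la_ju_j\,.
\end{equation}
This says that $u_j$ is a fixed point of $u\mapsto(1+\la_j)^{-1}(\ov\xi+\ov{u^*})$, a strict
contraction for the supremum norm. So there is exactly one bounded solution, and it is linear in
$b$. We also set
\[
q(b)=\inf_u\Vert\xi+\nabla u\Vert^2\,.
\]

\begin{lm}\label{lm:energy}
We have $\sum_j\la_j\Vert u_j\Vert^2\leq1$ and $\lim_j\Vert D_j\Vert^2=q(b)$.
\end{lm}

\noindent{\it Proof}: let $I_j(u)=\Vert\xi+\nabla u\Vert^2+2\la_j\Vert u\Vert^2$. By
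(\ref{eq:ibp}) and (\ref{eq:res}), the cross terms cancel in the expansion
\[
I_j(u_j+v)=I_j(u_j)+\Vert\nabla v\Vert^2+2\la_j\Vert v\Vert^2\,.
\]
Thus $u_j$ minimizes $I_j$, and
\[
0\leq I_{j+1}(u_{j+1})\leq I_{j+1}(u_j)=I_j(u_j)-\tfrac32\la_j\Vert u_j\Vert^2\,.
\]
Summing over $j$ and using $I_0(u_0)\leq I_0(0)\leq1$ gives the first claim. For the second, note
that $q(b)\leq\Vert D_j\Vert^2\leq I_j(u)$ for every $u$, and that $I_j(u)$ tends to
$\Vert\xi+\nabla u\Vert^2$. \qed

\medskip
Being a limit of quadratic forms, $q$ is a quadratic form in $b$. It inherits from $Q$ the
invariance under permutations and sign changes of the coordinates. Therefore
$q(b)=\sigma^2\vert b\vert^2$ for some constant $\sigma^2\geq0$.

\head{The martingale property} by (\ref{eq:res}), the martingale attached to $D_j$ is
\begin{equation}\label{eq:mart}
N_t(D_j)=b\cdot X(t)+u_j(\o_t)-u_j(\o_0)-\la_j\int_0^tu_j(\o_s)\,ds\,,
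\end{equation}
and its square bracket is $A_t(D_j^2)$. The next two lemmas, proved in section \ref{ssec:conv},
control the corrector and the bracket up to times of order $4^j$.

\begin{lm}\label{lm:corr}
Let $R_j(T)=2^{-j}\sup_{t\leq T4^j}\vert u_j(\o_t)\vert$. For $Q_0$ almost every $\o$ and every
$T>0$, $E_0^\o[R_j(T)^2]$ tends to $0$ as $j\to\infty$.
\end{lm}

\begin{lm}\label{lm:bracket}
$\PP$ almost surely, for every $T>0$,
\[
\lim_{j\to\infty}\ \la_j\sup_{t\leq T4^j}\big\vert A_t(D_j^2)-q(b)\,t\big\vert=0\,.
\]
\end{lm}

\head{The invariance principle} we use the following form of the martingale central limit theorem
(\cite{kn:EK}, Theorem 7.1.4; see also \cite{kn:Wh}, Theorem 2.1). Consider a sequence of
$\R^d$-valued c\`adl\`ag martingales started at $0$. Assume that, for each $T$, the expected size
of the largest jump in $[0,T]$ tends to $0$. Assume also that, for each $t$, the matrix of square
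brackets at time $t$ tends in probability to $tC$, where $C$ is deterministic. Then the sequence
converges in law to a Brownian motion with covariance matrix $C$.

Given $0<\eps\leq1$, choose $j$ with $2^{-j}\leq\eps<2\cdot2^{-j}$, and put
$N^{\eps,b}(t)=\eps N_{t/\eps^2}(D_j)$. This is linear in $b$, so $N^{\eps,b}=b\cdot N^\eps$ for an
$\R^d$-valued $P_0^\o$-martingale $N^\eps$. Since $T/\eps^2\leq T4^j$, formula (\ref{eq:mart})
gives
\begin{align}
\sup_{t\leq T}\vert N^{\eps,b}(t)-b\cdot X^\eps(t)\vert&\leq2(2+T)R_j(T)\,,\label{eq:close}\\
\sup_{t\leq T}\vert N^{\eps,b}(t)-N^{\eps,b}(t-)\vert&\leq\eps+4R_j(T)\,.\label{eq:jumps}
\end{align}

Apply the two lemmas to the finitely many vectors $b=(e_k\pm e_l)/2$, and fix $\o$ outside the
resulting $Q_0$ null set. By Lemma \ref{lm:bracket}, the bracket $\eps^2A_{t/\eps^2}(D_j^2)$ of
$N^{\eps,b}$ tends $P_0^\o$ almost surely to $q(b)\,t$. By polarization, the matrix of brackets of
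$N^\eps$ tends to $t\sigma^2Id$. The condition on the jumps follows from (\ref{eq:jumps}) and Lemma
\ref{lm:corr}. So, along any sequence $\eps\to0$, $N^\eps$ converges in law under $P_0^\o$ to a
Brownian motion with covariance matrix $\sigma^2Id$. By (\ref{eq:close}) and Lemma \ref{lm:corr},
$X^\eps-N^\eps$ tends to $0$ locally uniformly in $P_0^\o$ probability, and $X^\eps$ has the same
limit.

To obtain Theorem \ref{theo}, we are left with proving the two lemmas and checking that
$\sigma^2>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Convergence of the correctors and of the brackets}\label{ssec:conv}

We treat two consecutive scales together. Let $U_j=(u_j,u_{j+1})$, a function with values in
$\R^2$, and let $a_j=2^{-j}\Vert U_j\Vert$. By Lemma \ref{lm:energy},
\begin{equation}\label{eq:sum}
\sum_ja_j^2=\int\sum_j\la_j\vert U_j\vert^2\,d\pi<\infty\,.
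\end{equation}
Both lemmas are monotone in $T$, so it is enough to prove them for a fixed $T$.

\head{A Caccioppoli inequality} we claim that
\begin{equation}\label{eq:cacc}
\big\Vert\,\vert U_j\vert\,\vert\nabla U_j\vert\,\big\Vert\leq5\,\Vert U_j\Vert\,.
\end{equation}
Write $U=U_j$ and $W=\vert U\vert^2U$. Apply (\ref{eq:ibp}) to $D_j$ and the first component of
$W$, then to $D_{j+1}$ and the second component, and add. By (\ref{eq:res}),
\begin{equation}\label{eq:test}
\int\big((\xi,\xi)+\nabla U\big)\cdot\nabla W\,dM
=-2\int\vert U\vert^2\,(\la_ju_j^2+\la_{j+1}u_{j+1}^2)\,d\pi\leq0\,.
\end{equation}
With $\rho=\vert U\vert^2+\vert U^*\vert^2$, one has the algebraic identity
\[
2\,\nabla W=\rho\,\nabla U+\big((U+U^*)\cdot\nabla U\big)\,(U+U^*)\,.
\]
It shows that $2\,\nabla U\cdot\nabla W\geq\rho\vert\nabla U\vert^2$ and, because
$\vert U+U^*\vert^2\leq2\rho$, that $2\vert\nabla W\vert\leq3\rho\vert\nabla U\vert$. Since
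$\vert\xi\vert\leq1$, we get from (\ref{eq:test}) that
\[
\int\rho\,\vert\nabla U\vert^2\,dM\leq3\sqrt2\int\rho\,\vert\nabla U\vert\,dM\,.
\]
As $\vert\nabla U\vert^*=\vert\nabla U\vert$, we may replace $\rho$ by $2\vert U\vert^2$ on both
sides. The Cauchy-Schwarz inequality then gives (\ref{eq:cacc}), with the constant $3\sqrt2<5$.

\head{Proof of Lemma \ref{lm:corr}} the idea is to apply the maximal inequality to $u_j^2$ rather
than to $u_j$. We have $\nabla(u_j^2)=u_j\nabla u_j-(u_j\nabla u_j)^*$, so
$\Vert\nabla(u_j^2)\Vert\leq10\Vert U_j\Vert$ by (\ref{eq:cacc}). By (\ref{eq:odd}), the variable
\[
Y_j=\la_j\sup_{t\leq T4^j}\vert u_j^2(\o_t)-u_j^2(\o_0)\vert
\]
has norm at most $30\sqrt T\,a_j$ in $L^2(\PP)$. In view of (\ref{eq:sum}), the two series
$\sum_jE_0^\o[Y_j^2]$ and $\sum_j\la_ju_j(\o)^2$ are $\pi$-integrable. Their terms therefore tend
to $0$ for almost every $\o$. This proves the lemma, since $R_j(T)^2\leq\la_ju_j(\o)^2+Y_j$. \qed

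\head{Proof of Lemma \ref{lm:bracket}} we proceed in three steps.

\medskip
{\bf Step 1}: we decompose $D_j^2$ over the scales. Let $G_i=(u_{i+1}-u_i)(D_i+D_{i+1})$. The field
$D_i+D_{i+1}$ is odd, so the product rule (\ref{eq:prod}) gives
\[
D_{i+1}^2-D_i^2=(D_i+D_{i+1})\,\nabla(u_{i+1}-u_i)=-G_i-G_i^*\,.
\]
Summing over $i<j$ and using $(D_0^2)^*=D_0^2$, we obtain
\begin{equation}\label{eq:tele}
D_j^2=F_j+F_j^*\,,\qquad\hbox{where}\quad F_j=\tfrac12D_0^2-\sum_{i<j}G_i\,.
\end{equation}
We need two bounds on $G_i$. We have $\vert u_{i+1}-u_i\vert\leq\sqrt2\,\vert U_i\vert$ and
$\vert D_i+D_{i+1}\vert\leq2+\sqrt2\,\vert\nabla U_i\vert$. Moreover
$\ov{G_i}=(u_{i+1}-u_i)(\la_iu_i+\la_{i+1}u_{i+1})$ by (\ref{eq:res}). Together with
(\ref{eq:cacc}), these facts yield
\begin{equation}\label{eq:G}
\Vert G_i\Vert\leq13\,\Vert U_i\Vert\qquad\hbox{and}\qquad
\vert\ov{G_i}\vert\leq2\la_i\vert U_i\vert^2\,.
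\end{equation}

{\bf Step 2}: we discard the forward and backward martingales. By the first bound in (\ref{eq:G}),
\[
2^{-j}\Vert F_j\Vert\leq2^{-j}\Vert D_0^2\Vert+13\sum_{i<j}2^{-(j-i)}a_i\,.
\]
The right-hand side is square summable in $j$, because $D_0$ is bounded and the convolution of a
summable sequence with a square summable one is square summable. By (\ref{eq:tele}) and
(\ref{eq:even}), the variable
\[
\la_j\sup_{t\leq T4^j}\Big\vert A_t(D_j^2)-2\int_0^t\ov{F_j}(\o_s)\,ds\Big\vert
\]
has norm at most $6\sqrt T\,2^{-j}\Vert F_j\Vert$ in $L^2(\PP)$. Its square thus has a summable
expectation, and it tends to $0$, $\PP$ almost surely.

\medskip
{\bf Step 3}: we apply the ergodic theorem to the remaining integral. Let
$V_k=\sum_{i\geq k}\la_i\vert U_i\vert^2$. By (\ref{eq:sum}), $V_k$ is integrable and
$\int V_k\,d\pi$ tends to $0$. For $j\geq k$, the second bound in (\ref{eq:G}) gives
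$\vert\ov{F_j}-\ov{F_k}\vert\leq2V_k$. Hence
\[
\Big\vert2\int_0^t\ov{F_j}(\o_s)\,ds-q(b)\,t\Big\vert
\leq\Big\vert\int_0^t\big(2\ov{F_k}(\o_s)-q(b)\big)\,ds\Big\vert+4\int_0^tV_k(\o_s)\,ds\,.
\]
The right-hand side does not involve $j$, and $2\int\ov{F_k}\,d\pi=\Vert D_k\Vert^2$ by
(\ref{eq:tele}). So Birkhoff's theorem shows that, $\PP$ almost surely and for every $k$,
\[
\limsup_{j\to\infty}\ \la_j\sup_{t\leq T4^j}\Big\vert2\int_0^t\ov{F_j}(\o_s)\,ds-q(b)\,t\Big\vert
\leq T\,\big\vert\,\Vert D_k\Vert^2-q(b)\big\vert+4T\int V_k\,d\pi\,.
\]
By Lemma \ref{lm:energy}, this bound tends to $0$ as $k\to\infty$. Combined with Step 2, this
proves the lemma. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Positivity of the variance}\label{ssec:pos}

That $\sigma^2>0$ is already part of the annealed theory, and \cite{kn:MP} quotes it from the
literature. For completeness we recall the classical argument by disjoint crossings, compare
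\cite{kn:CC}. Let $K_r$ be the largest number of edge-disjoint open paths in the box $[-r,r]^d$
that join the face $\{x\cdot e_1=-r\}$ to the face $\{x\cdot e_1=r\}$.

Statement from \cite{kn:G}, Theorem 7.68 (and Lemma 11.22 for $d=2$): if $p>p_c$, there is a
constant $\beta>0$ such that
\begin{equation}\label{eq:cross}
\lim_{r\to\infty}Q[K_r\geq\beta r^{d-1}]=1\,.
\end{equation}

Take $b=e_1$ and any bounded $u$, extended by $0$ outside $\O_0$. Put
$D(\o,e)=e_1\cdot e+u(e.\o)-u(\o)$. Along each of the $K_r$ paths, which we may take self-avoiding,
the sum of $D(x.\o,e)$ over the steps $(x,x+e)$ telescopes and is at least $2r-2\sup\vert u\vert$.
Each path lies in a cluster with more than $r$ points. Therefore
\[
(2r-2\sup\vert u\vert)\,K_r\leq\sum_{x\in[-r,r]^d\cap\Z^d}\1_{\#\CC_x(\o)>r}
\sum_{e\in\BB}\o(x,x+e)\,\vert D(x.\o,e)\vert\,.
\]
Take expectations under $Q$, divide by $(2r)^d$ and let $r\to\infty$. Using (\ref{eq:cross}) on the
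left, and translation invariance and dominated convergence on the right, we get
\[
2^{1-d}\beta\leq Z\int\vert D\vert\,dM\leq Z\,\Vert\xi+\nabla u\Vert\,.
\]
Since $u$ is arbitrary, $\sigma^2=q(e_1)\geq(2^{1-d}\beta/Z)^2>0$. The proof of Theorem \ref{theo}
is complete. \qed

\begin{rmk}
Sections \ref{ssec:max} to \ref{ssec:conv} make no use of independence. Let $Q$ be any translation
invariant ergodic law of conductances $\o\in(0,\infty)^{\EE_d}$ with $Q[\o(e)]<\infty$ for all
$e\in\BB$. Take $\O_0$ to be the whole space, let $n^\o(x)=\sum_{y\sim x}\o(x,y)$, and define
fields on all pairs $(\o,e)$. Apart from the symmetry argument giving
$q(b)=\sigma^2\vert b\vert^2$, these sections apply unchanged. They prove the quenched invariance
principle for the walk with generator $\LL^\o$, the covariance being the matrix of the form $q$. If
moreover $Q[1/\o(e)]<\infty$ for all $e\in\BB$, then $q$ is non-degenerate, since for every $u$
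\[
(b\cdot e_k)^2=\big(Q[(\xi+\nabla u)(\o,e_k)]\big)^2\leq Z\,Q[1/\o(e_k)]\,\Vert\xi+\nabla u\Vert^2\,.
\]
Under these first moment conditions, the result is known for $d=2$ \cite{kn:Bi}, and the case
$d\geq3$ is listed as open in \cite{kn:DNS}. See \cite{kn:BS} for a proof under stronger moment
conditions.
\end{rmk}

\end{document}
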